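\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\av}[1]{\langle\, #1 \,\rangle_\beta}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\begin{document}
\title{The Undamped Part of Thermal Goldstone Bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bros and Buchholz identified thermal Goldstone bosons as
discrete zero--mass terms in a resolution of current--field correlation
functions, assuming that the damping factors in this resolution are
measures and have a monotonicity property. A Goldstone theorem is proved
here for the autocorrelation function of the field, using only locality,
positivity, current conservation and the KMS condition. If a symmetry is
broken, the damping factor of this function either fails to be a measure at
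zero mass or contains a discrete zero--mass term which is not damped at all.
The weight of this term obeys a sharp lower bound: the squared order
parameter divided by the Drude weight of the current. Examples show that the
statement for the current--field function is false without
monotonicity.\\[2mm]
PACS-numbers: 11.10.Cd, 11.10.Wx, 11.30.Qc
\end{abstract}

\noindent In the vacuum sector of a relativistic quantum field theory, a
broken continuous symmetry produces a discrete term at mass zero in the
K\"all\'en--Lehmann weights. In a thermal state one cannot look for the
corresponding particle on a mass shell, because sharp dispersion laws exclude
interaction \cite{NaReTh}. Two general facts remain. There is a zero energy
contribution to the spectrum at vanishing momentum \cite{Ka,BrFrPi}. And, by
Bogoliubov's inequality, correlations decay slowly in spacelike directions
\cite{Wa,LaPeWr,Ma}; for relativistic theories this was proved by J\"akel and
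Wreszinski \cite{JaWr}. Neither fact identifies a particle.

Bros and Buchholz \cite{BrBu} approached this problem by resolving thermal
correlation functions into free ones of mass $m$, multiplied by position
dependent damping factors \cite{BrBu3,BrBu1}. They found that the damping
factor of the current--field function has a discrete part at $m=0$ when the
symmetry is broken. Their proof uses two assumptions which were not derived
from the general principles. The damping factor has to be a measure in $m$,
and the modulus of its primitive in $m$ has to decrease monotonically with
the distance.

More recently, Lowdon and Philipsen \cite{LoPh1,LoPh2} have argued that the
coefficient of this discrete term tends to the order parameter at large
distances. They also argued that the same mode must appear in the
autocorrelation function of the field. Their lattice data for that function
are consistent with a constant damping factor in the broken phase. As far as
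we know, no general proof of such behavior has been given.

In this article we prove that the autocorrelation function does contain an
undamped massless term whenever its damping factor is a measure near $m=0$.
No monotonicity is needed, and the weight of the term is bounded from below
with the best possible constant. The underlying inequality holds without any
assumption on the damping factor. We also show that the passage to the
autocorrelation function is necessary: in the current--field function the
discrete term can be absent although the symmetry is broken. The proof
combines Bogoliubov's inequality with the Gauss transform introduced in
\cite{BrBu1}. The link between them is a causality bound on the frequencies
at which the static response is located. Bounds of a similar kind are known
for the poles of retarded functions \cite{HeSeSpWi,CrMaMc}, but we shall not
assume that there are any poles.

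Let $j_\mu$ be a hermitian conserved current and $\phi$ a Bose field, which
need not be hermitian. We write $x=(t,\bx)$ and $p=(\omega,\bp)$ in the rest
system of the state $\av{\cdot}$, and we let $A,B$ stand for any of the
fields $\phi, j_\mu$. The state is assumed to be positive and invariant under
spacetime translations, to have tempered two--point functions, and to satisfy
the KMS condition at inverse temperature $\beta>0$. The commutator functions
\begin{equation}
C_{AB}(x) \doteq \av{[A^*(x),B(0)]}
= (2\pi)^{-3}\int d^4p \; \rho_{AB}(\omega,\bp)\, e^{-ipx}
\label{comm}
\end{equation}
are assumed to vanish for $|t|<|\bx|$. We require neither rotational
invariance nor clustering. By the Bochner--Schwartz theorem and the KMS
condition,
\begin{equation}
\av{A^*(x)B(0)} = \int e^{-ipx}\, dw_{AB}(p), \qquad
(2\pi)^{-3}\rho_{AB} = (1-e^{-\beta\omega})\, w_{AB},
\label{kms}
\end{equation}
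where $(w_{AB})$ is a positive semidefinite matrix of tempered measures.

According to \cite{BrBu1} and \cite[Eq.~(4)]{BrBu}, locality implies the
resolution
\begin{equation}
C_{AB}(x) = \int_0^\infty dm\,
\big( D^{(+)}_{AB}(\bx,m)\,\partial_t\Delta(x,m)
+ D^{(-)}_{AB}(\bx,m)\,\Delta(x,m) \big),
\label{res}
\end{equation}
where
$\Delta(x,m) = (2\pi)^{-3}\int d^4p\,\varepsilon(\omega)\delta(p^2-m^2)e^{-ipx}$.
The damping factors $D^{(\pm)}_{AB}$ are tempered distributions with support
in $m\geq 0$. The factor studied in \cite{BrBu} is $D^{(+)}_{j_0\phi}$. We
shall be concerned mainly with $D\doteq D^{(-)}_{\phi\phi}$, the thermal
counterpart of the K\"all\'en--Lehmann weight of $\phi$. Its content at small
masses is measured by
\begin{equation}
\Phi_\lambda(\bx) \doteq \int_0^\infty dm\, D(\bx,m)\, e^{-\lambda m^2},
\qquad \lambda\to\infty,
\label{phi}
\end{equation}
which is a well defined distribution in $\bx$ however singular $D$ may be.

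To state the result we need some constants, and we first explain why they
exist. Let $u(\omega)=\int dt\, f(t)e^{-i\omega t}$ be a Schwartz function.
Then
\begin{equation}
\int d\omega\, u(\omega)\,\rho_{AB}(\omega,\bp)
= \int d^4x\, f(t)\, e^{-i\bp\bx}\, C_{AB}(x).
\label{slice}
\end{equation}
On the right we may insert a smooth function of $\bx^2-t^2$ which equals $1$
on $(-\infty,1]$ and $0$ on $[2,\infty)$. This turns $f$ into a Schwartz
function on $\RR^4$. Hence (\ref{slice}) is smooth and polynomially bounded
in $\bp$. For $s\in\RR$, let $\rho^s_{AB}$ be the mean of
$\rho_{AB}(\,\cdot\,,\bp)$ over the sphere $|\bp|=|s|$. It is obtained by
replacing $e^{-i\bp\bx}$ in (\ref{slice}) by $\sin(s|\bx|)/(s|\bx|)$. If $f$
has support in $[-T,T]$, only the ball $|\bx|\leq T$ contributes, and
$\rho^s_{AB}(u)$ is an entire function of $s$ of exponential type at most $T$
by the Paley--Wiener--Schwartz theorem.

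Since $\omega(1-e^{-\beta\omega})\geq0$, it follows from (\ref{kms}) and
continuity in $\bp$ that $(\omega\rho^s_{AB})$ is a positive semidefinite
matrix of measures in $\omega$ for every $s$. Relation (\ref{kms}) also shows
that $\rho_{AB}$ is a measure on $\RR^4$ with no mass on the hyperplane
$\omega=0$. It is therefore recovered from $\omega\rho_{AB}$ by restricting to
$\omega\neq0$ and dividing by $\omega$. By Fubini's theorem, applied to a
countable dense set of test functions, the same is true of $\rho^s_{AB}$ for
almost every $s$. So for almost every $s$ the distribution $\rho^s_{AB}$ is a
measure without an atom at $\omega=0$.

At $s=0$, current conservation gives $\omega\rho^0_{j_0B}=0$. In particular
\begin{equation}
\rho^0_{j_0\phi} = q\,\delta(\omega),
\label{q}
\end{equation}
where, by (\ref{slice}), $q$ is the expectation value of the commutator of
the charge with $\phi(0)$. This is the order parameter of \cite{BrBu}, and
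$q\neq0$ signals that the symmetry is spontaneously broken. Moreover, the
smooth even function $s\mapsto(\omega\rho^s_{j_0j_0})(u)$ vanishes at $s=0$
and can be divided by $s^2$. We put
\begin{equation}
\zeta_s \doteq \omega\,\rho^s_{\phi\phi}, \qquad
\kappa_s \doteq s^{-2}\,\omega\,\rho^s_{j_0j_0},
\end{equation}
defining $\kappa_0$ by continuity.

Both are {\em causal families}. By this we mean families $\eta_s$,
$s\in\RR$, of positive tempered measures with the following three properties.
For every Schwartz function $u$, $\eta_s(u)$ is even, continuous and
polynomially bounded in $s$. It is entire of exponential type at most $T$ if
the corresponding $f$ has support in $[-T,T]$. And $\eta_s(\{0\})=0$ for
almost all $s$. For such a family let
\begin{equation}
\Sigma(\eta) \doteq \essliminf_{s\to0}\; s^2
\int_{0<|\omega|\leq 1}\omega^{-2}\,d\eta_s \;\in\; [0,\infty].
\label{sigma}
\end{equation}
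The cutoff $1$ can be replaced by any positive number, since the mass of
$\eta_s$ on compact sets stays bounded as $s\to0$. Our constants are
\begin{equation}
N \doteq \zeta_0(\{0\}), \quad S \doteq \Sigma(\zeta), \qquad
K \doteq \kappa_0(\{0\}), \quad \chi \doteq \Sigma(\kappa).
\end{equation}
The numbers $N$ and $K$ are always finite. In physical terms, $S$ is the
coefficient of $1/\bp^2$ in the static susceptibility of $\phi$, and $\chi$
is the static charge susceptibility. The measure $\kappa_0$ is, up to
normalization, the dissipative part of the conductivity, so $K$ is the Drude
weight. For a single mode with $\omega=v|\bp|$ one has $N/S=v^2$.

For a distribution $X$ and a test function $g$ of compact support on $\RR^3$
we write
\[
X[g] \doteq \int d^3\bx\, d^3\by\; \overline{g(\bx)}\,X(\bx-\by)\,g(\by),
\qquad \widehat g(\bp) \doteq \int d^3\bx\, e^{-i\bp\bx} g(\bx).
\]
We say that $D$ is a measure near $m=0$ if this is so after integration in
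$\bx$ with any test function of compact support. With the convention
$c/0=\infty$ for $c>0$, the result is the following.

\medskip
\noindent{\em Let $q\neq0$ and $Z_*\doteq S^{3/2}N^{-1/2}$. Then $S>0$ and
\begin{equation}
Z_* \;\geq\; S \;\geq\; |q|^2/K \;\geq\; |q|^2/\chi .
\label{chain}
\end{equation}
For every $g$ with $\widehat g(0)=1$, however widely spread,
\begin{equation}
\limsup_{\lambda\to\infty}\,\Phi_\lambda[g] \;\geq\; Z_* .
\label{main}
\end{equation}
If $D$ is a measure near $m=0$, its discrete part at $m=0$ is
\begin{equation}
Z(\bx)\,\delta(m), \qquad
Z(\bx) = Z_0 + \int_{\bp\neq0} e^{i\bp\bx}\,d\nu(\bp),
\qquad Z_0\geq Z_*>0,
\label{atom}
\end{equation}
where $Z_0$ is a constant and $\nu$ is a positive tempered measure. If,
moreover, $Z$ is continuous and rotation invariant, then $Z(\bx)\to Z_0$ as
$|\bx|\to\infty$.}
\medskip

We begin the proof with the middle inequality in (\ref{chain}). This is
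Bogoliubov's $1/\bp^2$ bound \cite{Wa}, restricted to low frequencies. Let
$0\leq u\leq1$ be a test function with $u(0)=1$ and support in $[-1,1]$. For
almost all $s$, the Cauchy--Schwarz inequality for the matrix
$(\omega\rho^s_{AB})$ gives
\begin{equation}
|\rho^s_{j_0\phi}(u)|^2 \leq \kappa_s(u)\cdot s^2
\int_{\omega\neq0} u(\omega)\,\omega^{-2}\,d\zeta_s .
\end{equation}
By (\ref{q}) the left hand side tends to $|q|^2$ as $s\to0$. If $S$ is
finite we obtain $|q|^2\leq\kappa_0(u)\,S$, and shrinking the support of $u$
to the origin yields $|q|^2\leq KS$. If $S$ is infinite there is nothing to
prove. As $K$ is finite, $S>0$.

The two outer inequalities in (\ref{chain}) follow from $N\leq S$ and
$K\leq\chi$. In the hydrodynamic description of pions, the latter says that
their velocity does not exceed that of light, cf.\ \cite{SoSt}. We show that
in fact
\begin{equation}
n\doteq\eta_0(\{0\}) \;\leq\; \Sigma(\eta)
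\label{speed}
\end{equation}
for every causal family. We may assume $n>0$ and $\Sigma(\eta)<\infty$.

Take a test function $f_0\geq0$ with integral $1$ and support in
$[-\frac12,\frac12]$, and put
$u(\omega)=|\int dt\,f_0(t)e^{-i\omega t}|^2$. Then $u$ is even,
$0\leq u\leq1=u(0)$, and $u$ is the Fourier transform of a test function with
support in $[-1,1]$. Given $\delta>0$, dominated convergence provides an
$a>0$ with $\int u(a\omega)\,d\eta_0\leq n+\delta$. The function
$s\mapsto\int u(a\omega)\,d\eta_s$ is continuous and polynomially bounded,
while $u$ decreases rapidly. So for sufficiently large $b$ the measures
\[
d\pi_s(\omega)\doteq u(bs)\,u(a\omega)\,d\eta_s(\omega)
\]
have total mass at most $n+2\delta$ for {\em all} real $s$.

Consequently $G_t(s)\doteq\int\cos(\omega t)\,d\pi_s$ is an even entire
function of $s$ of exponential type at most $|t|+a+b$. It is bounded by
$n+2\delta$ on the real axis, and $G_t(0)\geq n-\delta$. Bernstein's
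inequality \cite{Bo} states that $\sup_\RR|G'|\leq T\sup_\RR|G|$ for any
entire function $G$ of exponential type at most $T$ which is bounded on
$\RR$. Applying it twice, and using Taylor's formula with $G_t'(0)=0$, we get
\begin{equation}
\int(1-\cos\omega t)\,d\pi_s \;\leq\;
3\delta+\tfrac12\,s^2\,(|t|+a+b)^2\,(n+2\delta).
\label{bern}
\end{equation}

Now fix $\tau>0$ and average (\ref{bern}) over $t$ with a centered Gaussian
distribution of variance $2\tau/s^2$. With $y\doteq\omega^2/s^2$, the
integrand on the left becomes $1-e^{-\tau y}\geq\tau y/(1+\tau y)$. The
average of $\frac12 s^2(|t|+a+b)^2$ tends to $\tau$ as $s\to0$. Thus
\begin{equation}
\limsup_{s\to0}\int\frac{y}{1+\tau y}\,d\pi_s \leq n+2\delta+3\delta/\tau .
\end{equation}
For almost all $s$ the measure $\pi_s$ has no atom at $y=0$, and then
\[
\pi_s(\RR)^2\leq\int\frac{y}{1+\tau y}\,d\pi_s\;\int(y^{-1}+\tau)\,d\pi_s .
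\]
Here $\pi_s(\RR)\to\pi_0(\RR)\geq n$, and $\int y^{-1}d\pi_s$ exceeds the
expression under the limit in (\ref{sigma}) by at most $s^2(n+2\delta)$. It
follows that
\[
n^2\leq(n+2\delta+3\delta/\tau)\,\big(\Sigma(\eta)+\tau(n+2\delta)\big).
\]
Letting first $\delta$ and then $\tau$ tend to $0$, we arrive at
(\ref{speed}). This proves (\ref{chain}).

Next we relate $\Phi_\lambda$ to the positive tempered measure
\[
\mu\doteq\omega^{-1}(1-e^{-\beta\omega})\,w_{\phi\phi}
\quad\mbox{restricted to }\omega\neq0 .
\]
On functions of $\omega$ and $s=|\bp|$ it acts as
$(2\pi^2)^{-1}s^2ds\;\omega^{-2}d\zeta_s(\omega)$. Following \cite{BrBu1}, we
integrate (\ref{res}) with the odd function $f_\lambda(t)$ corresponding to
$u(\omega)=\omega e^{-\lambda\omega^2}$. It annihilates the even distribution
$\partial_t\Delta$, and
\begin{equation}
\int dt\,f_\lambda(t)\,\Delta(x,m)
=(4\pi\lambda)^{-3/2}\,e^{-\bx^2/4\lambda}\,e^{-\lambda m^2}.
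\label{gauss}
\end{equation}
Comparison with (\ref{comm}) gives
\begin{equation}
e^{-\bx^2/4\lambda}\,\Phi_\lambda(\bx)=\Psi_\lambda(\bx)\doteq
(4\pi\lambda)^{3/2}\int\omega^2e^{-\lambda\omega^2}e^{i\bp\bx}\,d\mu .
\label{psi}
\end{equation}
The distribution $\Psi_\lambda$ is of positive type.

The Gaussian factor on the left of (\ref{psi}) can be dropped for large
$\lambda$, even if $\Psi_\lambda$ diverges. Indeed, for a test function $h$
of compact support we have
$\Phi_\lambda(h)-\Psi_\lambda(h)=\lambda^{-1}\Psi_\lambda(h_\lambda)$, where
the functions $h_\lambda\doteq\lambda(e^{\bx^2/4\lambda}-1)h$,
$\lambda\geq1$, form a bounded set in Schwartz space. Since
$\lambda\omega^2e^{-\lambda\omega^2}\leq e^{-\omega^2/2}$ for $\lambda\geq1$,
\begin{equation}
|\Phi_\lambda(h)-\Psi_\lambda(h)|\leq(4\pi)^{3/2}\lambda^{-1/2}
\int e^{-\omega^2/2}\,|\widehat{h_\lambda}(-\bp)|\,d\mu
=O(\lambda^{-1/2}).
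\label{err}
\end{equation}
It therefore suffices to prove (\ref{main}) for $\Psi_\lambda$. We remove the
factor $\omega^2$ in (\ref{psi}) by taking a mean with respect to a
probability measure on $[\lambda,\infty)$:
\begin{equation}
M_\lambda[g]\doteq\frac{\lambda^{1/2}}{2}\int_\lambda^\infty
\frac{d\tau}{\tau^{3/2}}\,\Psi_\tau[g]
=4\pi^{3/2}\lambda^{1/2}\int|\widehat g(\bp)|^2\,e^{-\lambda\omega^2}\,d\mu .
\label{mean}
\end{equation}

Let $0<S'<S$, $N'>N$ and $0<c<1$. Choose $\Lambda>0$ with
$\zeta_0([-2\Lambda,2\Lambda])<N'$, and let $I$ be the set
$0<|\omega|\leq\Lambda$. By continuity in $s$ and the definition of $S$,
there is an $s_0>0$ such that $|\widehat g(\bp)|^2\geq c$ for $|\bp|<s_0$,
and such that for almost all $0<s<s_0$
\[
\zeta_s(I)\leq N',\qquad
L_s\doteq\int_I\omega^{-2}\,d\zeta_s\geq S'/s^2,\qquad L_s<\infty .
\]
Jensen's inequality for the probability measure
$L_s^{-1}\omega^{-2}d\zeta_s$ on $I$ gives
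\begin{equation}
\int_I e^{-\lambda\omega^2}\omega^{-2}\,d\zeta_s
\;\geq\; L_s\,e^{-\lambda N'/L_s}
\;\geq\;\frac{S'}{s^2}\,e^{-\lambda s^2N'/S'} .
\end{equation}
Inserting this into (\ref{mean}), we find
\[
M_\lambda[g]\geq 2c\,S'\,(\lambda/\pi)^{1/2}\int_0^{s_0}ds\,
e^{-\lambda s^2N'/S'}\;\longrightarrow\;c\,S'^{\,3/2}N'^{\,-1/2}
\]
as $\lambda\to\infty$. Since $S'$, $N'$ and $c$ were arbitrary,
\begin{equation}
\liminf_{\lambda\to\infty}M_\lambda[g]\geq Z_* .
\label{liminf}
\end{equation}
In view of $M_\lambda[g]\leq\sup_{\tau\geq\lambda}\Psi_\tau[g]$ and
(\ref{err}), this proves (\ref{main}).

Suppose finally that $D$ is a measure near $m=0$. As $\lambda\to\infty$, the
part of $D$ away from $m=0$ drops out of (\ref{phi}) because it is tempered.
The remaining part converges to the atom $Z$ by dominated convergence. By
(\ref{err}), $Z$ is also the limit of the $\Psi_\lambda$. So it is a
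distribution of positive type, and hence the Fourier transform of a positive
tempered measure $\nu$. Applying (\ref{main}) to $g_R(\bx)=R^{-3}g(\bx/R)$,
we obtain
\[
Z[g_R]=\int|\widehat g(R\bp)|^2\,d\nu(\bp)\geq Z_* .
\]
As $R\to\infty$, the integral tends to $Z_0\doteq\nu(\{0\})$, which
establishes (\ref{atom}). If $Z$ is continuous, $\nu$ is finite. If it is
also rotation invariant, then
$Z(\bx)=\int\sin(|\bp||\bx|)/(|\bp||\bx|)\,d\nu$, and this tends to $Z_0$ by
dominated convergence. The proof is complete.

\medskip
The result has a consequence which can be stated without damping factors.
Let $W_t(\bx)\doteq\av{\phi^*(x)\phi(0)}-|\av{\phi(0)}|^2$, and let $w^T$ be
the positive measure corresponding to it as in (\ref{kms}). Then
\[
\int dt\,e^{-t^2/4\lambda}\,W_t[g]
=(4\pi\lambda)^{1/2}\int|\widehat g(\bp)|^2e^{-\lambda\omega^2}\,dw^T .
\]
Away from $\omega=0$ we have $dw^T=\omega(1-e^{-\beta\omega})^{-1}d\mu$. The
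factor tends to $1/\beta$ as $\omega\to0$, and frequencies outside any fixed
neighborhood of $0$ do not contribute as $\lambda\to\infty$. So
(\ref{liminf}) implies
\begin{equation}
\liminf_{\lambda\to\infty}\int dt\,e^{-t^2/4\lambda}\,W_t[g]
\;\geq\;\frac{|q|^2}{2\pi\beta K}
\qquad\mbox{whenever }\widehat g(0)=1 .
\label{kubo}
\end{equation}
Thus the time--integrated truncated correlations cannot be removed by spatial
averaging, however large the volume.

If $D$ is a measure near $m=0$ and $W_t[g]\to0$ for large $|t|$, the
hyperplane $\omega=0$ does not contribute, and the integral in (\ref{kubo})
converges to $Z[g]/(2\pi\beta)$. This identity does not depend on symmetry
breaking. Under these two conditions, any field with a nonzero
time--integrated autocorrelation has a discrete zero--mass term. Such a term
is therefore not by itself a sign of a Goldstone boson. What symmetry
breaking enforces is its constant part.

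We also obtain information in momentum space. Let $q\neq0$ and let $D$ be a
measure near $m=0$, so that $M_\lambda[g]\to Z[g]$. Karamata's theorem
\cite{Fe} says that a positive measure $U$ on $[0,\infty)$ whose Laplace
transform behaves like $c\lambda^{-1/2}$ for $\lambda\to\infty$ satisfies
$U([0,y])\sim 2c\,(y/\pi)^{1/2}$ for $y\to0$. Applied to (\ref{mean}), it
gives
\begin{equation}
\int_{|\omega|\leq\epsilon}|\widehat g(\bp)|^2\,d\mu\sim
\frac{Z[g]}{2\pi^2}\,\epsilon,\qquad\epsilon\to0 .
\label{kar}
\end{equation}
Let $\mu_s$ be the restriction of $2\pi^2s^{-1}\mu$ to $|\bp|\leq s$,
$|\omega|\leq1$. Then, for any $v_1,v_2>0$ and $s\to0$,
\begin{equation}
\begin{gathered}
\liminf\,\mu_s(\RR^4)\geq S,\\
\limsup\,\mu_s\{|\omega|<v_1|\bp|\}\leq v_1Z_0,\qquad
\limsup\,\mu_s\{|\omega|>v_2|\bp|\}\leq N/v_2^2 .
\end{gathered}
\end{equation}
The first bound follows from the definition of $S$. The second follows from
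(\ref{kar}) with $\epsilon=v_1s$ and $g=g_R$, on letting $R\to\infty$
afterwards. For the third one uses $\bp^2/\omega^2<v_2^{-2}$ and
$\zeta_{|\bp|}(I)\leq N'$; frequencies outside $I$ contribute $O(s^2)$. Hence
all but an arbitrarily small fraction of the static response at long
wavelengths lies between two cones $|\omega|=v_1|\bp|$ and
$|\omega|=v_2|\bp|$. In this sense the Goldstone mode has linear dispersion.

Two further consequences concern several broken symmetries. Consider currents
$j^1,\dots,j^k$ and fields $\phi_1,\dots,\phi_l$ with order parameters
$q_{\alpha a}$, and suppose that the factors $D^{(-)}_{\phi_a\phi_b}$ are
measures near $m=0$. The constant $Z_0$ belonging to $\sum_a c_a\phi_a$ is a
nonnegative hermitian form in the $c_a$. By (\ref{atom}) it can vanish only
if $\sum_a q_{\alpha a}c_a=0$ for all $\alpha$. So its rank, the number of
independent undamped massless terms, is at least the rank of
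$(q_{\alpha a})$.

If, on the other hand, $q\neq0$ for a field $\phi$ which is itself a
conserved density, as in a ferromagnet, then $\zeta_0=0$. Thus $N=0$ and
$Z_*=\infty$, and by (\ref{main}) the factor $D$ cannot be a measure near
$m=0$. This is the situation in which effective field theory predicts
quadratic dispersion and fewer modes \cite{WaMu}.

\medskip
We now turn to examples, which show that the bounds are sharp and clarify the
status of the current--field function. For $0<v\leq1$ let
\[
\Delta_v(x)\doteq(2\pi)^{-3}\int d^4p\;\varepsilon(\omega)\,
\delta(\omega^2-v^2\bp^2)\,e^{-ipx}.
\]
This distribution solves the wave equation with velocity $v$ and has support
on $|\bx|=v|t|$, so it is local. With $z\doteq(v^{-2}-1)^{1/2}$ and the
Bessel function $J_0$, its resolution is
\begin{equation}
\Delta_v(x)=v^{-3}\int dm\;\partial_m\big(\theta(m)\,J_0(zm|\bx|)\big)\,
\Delta(x,m).
\label{bessel}
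\end{equation}
To verify this, integrate with $f_\lambda$. By (\ref{gauss}) and
$2\lambda\int_0^\infty dm\,m\,J_0(mr)e^{-\lambda m^2}=e^{-r^2/4\lambda}$,
both sides become $(4\pi\lambda v^2)^{-3/2}e^{-\bx^2/4\lambda v^2}$. This
suffices, since both sides are odd in $t$ and the $\lambda$--derivatives of
$f_\lambda$ span the odd Hermite functions.

Let $\sigma$ be a positive measure on $(0,1]$ with
$\int v^{-3}d\sigma<\infty$. Consider hermitian generalized free fields
$\varphi[k]$, depending linearly on bounded real Borel functions $k(v)$, with
\[
[\varphi[k](x),\varphi[k'](0)]=\int d\sigma(v)\,k(v)k'(v)\,\Delta_v(x).
\]
For every $\beta$ they have a translation invariant quasifree KMS state,
obtained by dividing the Fourier transform of the commutator by
$1-e^{-\beta\omega}$. The resulting positive measures are tempered, because
their mass at given $\bp$ is bounded by a multiple of
$(|\bp|^{-1}+|\bp|^{-2})\int v^{-2}d\sigma$. For a fixed $k$ we put
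\[
\phi=\varphi[1],\qquad j_0=\partial_t\varphi[k],\qquad
\boldsymbol{j}=-\nabla\varphi[v^2k].
\]
This current is conserved, and all our assumptions hold. From the definitions
and (\ref{bessel}) one reads off
\begin{equation}
\begin{gathered}
iq=\int k\,d\sigma,\qquad K=\int v^2k^2\,d\sigma,\qquad
\chi=\int k^2\,d\sigma,\\
N=\int d\sigma,\qquad S=\int v^{-2}\,d\sigma,\qquad
Z(\bx)=\int v^{-3}\,d\sigma .
\end{gathered}
\label{values}
\end{equation}

If $\sigma$ is concentrated at a single velocity $v$ and $k=1$, then
$Z_0=Z_*$ and $S=|q|^2/K$. For $v=1$, the free massless field, there is
equality throughout (\ref{chain}) as well. So none of the constants can be
improved. For $v<1$ the spectral function vanishes near every point
$p\neq0$ of the light cone: the singularity of the term $Z_0\Delta(x,0)$ is
cancelled by the continuous part of $D$. Our result therefore does not imply
a sharp massless shell, and it is not in conflict with \cite{NaReTh}.

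Now let $F$ be an arbitrary real even Schwartz function. Regarding it as a
radial function on $\RR^2$, we can write
$F(r)=\int_0^\infty dz\,z\,H(z)J_0(zr)$ with $H$ real and rapidly decreasing.
Choose $d\sigma=v^3|H(z)|\,z\,dz$ and $k=\mbox{sign}\,H(z)$, where
$v=(1+z^2)^{-1/2}$. From (\ref{bessel}), (\ref{values}) and
$\int_0^\infty dr\,re^{-r}J_0(zr)=(1+z^2)^{-3/2}$ we get
$D^{(-)}_{j_0\phi}=0$ and
\begin{equation}
\begin{gathered}
D^{(+)}_{j_0\phi}(\bx,m)=F(0)\,\delta(m)+\theta(m)\,|\bx|\,F'(m|\bx|),\\
iq=\int_0^\infty dr\;r\,e^{-r}F(r).
\end{gathered}
\label{counter}
\end{equation}
This damping factor is a finite measure in $m$. Its primitive
$\theta(m)F(m|\bx|)$ is bounded, piecewise continuous, and smooth in $\bx$.
So it has all the properties assumed in \cite{BrBu}, except possibly
monotonicity.

Yet $F(0)$ and $iq$ in (\ref{counter}) can be prescribed independently. If
$F\geq0$ vanishes on $[-1,1]$ but not identically, the symmetry is broken,
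while $D^{(+)}_{j_0\phi}$ is zero in the whole region $m|\bx|<1$. Hence
monotonicity cannot be omitted from the theorem of \cite{BrBu}. For
$F(r)=e^{-r^2}$ monotonicity holds and the discrete term has the constant
coefficient $1$, but $0<iq<\frac12$. So the identity between $iq$ and the
limit of this coefficient at large distances, proposed in
\cite[Eq.~(2.15)]{LoPh2}, does not hold in general either. Masses of order
$1/|\bx|$ contribute to $q$ as well.

These models satisfy the ordinary KMS condition. Imposing its relativistic
form \cite{BrBu2} does not force a nonzero weight at $m=0$ either. To see
this, take the linearized superfluid, cf.\ \cite{BrFrPi,CrMaMc}, with
Lagrangian
$\frac12(\partial\phi_1)^2+\frac12(\partial\xi)^2-\frac12M^2\xi^2
+\gamma\,\xi\,\partial_t\phi_1$, where $M,\gamma>0$. Its conserved density is
$j^1_0=\partial_t\phi_1+\gamma\xi$. Its frequencies
$0\leq\omega_-\leq\omega_+$ solve
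$(\bp^2-\omega^2)(\bp^2+M^2-\omega^2)=\gamma^2\omega^2$. With
$v\doteq M(M^2+\gamma^2)^{-1/2}$, this equation gives
\[
\omega_-\geq v|\bp|,\qquad \omega_-\geq|\bp|-\gamma/2,\qquad
\lim_{\bp\to0}\omega_-/|\bp|=v .
\]
By the second bound, the two--point functions of the quasifree KMS state are
analytic in the same tube as those of a free relativistic field. So this
state satisfies the relativistic KMS condition.

Solving the linear field equations, one finds
$i\rho_{j^1_0\phi_1}=\sum_\pm b_\pm|\omega|\,\delta(\omega^2-\omega_\pm^2)$
with nonnegative coefficients
\[
b_-=1-b_+=\frac{\bp^2\,(\bp^2+M^2-\omega_-^2)}
{\omega_-^2\,(\omega_+^2-\omega_-^2)},\qquad \lim_{\bp\to0}b_-=1 .
\]
Thus $iq=1$ for this pair. Testing (\ref{res}) with
$u(\omega)=e^{-\lambda\omega^2}$, we obtain in analogy to (\ref{psi})
\begin{equation}
\int dm\,D^{(+)}_{j^1_0\phi_1}(\bx,m)\,e^{-\lambda m^2}
=e^{\bx^2/4\lambda}\Big(\frac{\lambda}{\pi}\Big)^{3/2}
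\int d^3\bp\;e^{i\bp\bx}\sum_\pm b_\pm e^{-\lambda\omega_\pm^2}.
\label{super}
\end{equation}
After rescaling $\bp$ by $\lambda^{-1/2}$, dominated convergence shows that
this tends to $v^{-3}$. Add an independent free massless field $\phi_2$ with
$j^2_\mu=\partial_\mu\phi_2$, and put $\phi=\phi_1+\phi_2$ and
$j=j^2-v^3j^1$. Then $iq=1-v^3\neq0$, whereas the zero--mass weight of
$D^{(+)}_{j_0\phi}$, defined by the limit $\lambda\to\infty$ as in
(\ref{super}), vanishes for all $\bx$.

\medskip
In summary, when an internal symmetry is spontaneously broken in a thermal
state of a local theory,
\begin{itemize}
\item[(a)] the autocorrelation function of the field carries a weight of at
least $|q|^2/K$ at zero mass, in the sense of (\ref{main}), on all length
scales and without any assumption on the damping factors;
\item[(b)] if its damping factor is a measure near $m=0$, it contains an
undamped term $Z_0\,\delta(m)$ with $Z_0\geq|q|^2/K$, and this bound is
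optimal;
\item[(c)] the current--field function need not contain a discrete
zero--mass term.
\end{itemize}
The particle criterion of \cite{BrBu3,BrBu} is thus met by thermal Goldstone
modes without a monotonicity assumption, provided it is applied to the
function which is controlled by positivity. We have not determined when the
damping factor of an interacting model is a measure. As the case of conserved
order parameters indicates, this question depends on the dynamics.

\end{document}
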